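\documentclass[10pt,prl,twocolumn,nofootinbib,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Comment on $q$-exponential large deviations: The rate functions of stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I determine all the rate functions that can describe the upper tail of the sample mean of a nonnegative stationary sequence when the logarithm is replaced by the $q$-logarithm, $q>1$, or by another power-law deformation. With $\alpha=1/(q-1)$, a nondecreasing function $r$ occurs if and only if $x^\alpha\int_x^\infty r^{-\alpha}$ is finite, convex and nonincreasing. Hence every convex rate function occurs, for every $q$, in some mixing sequence of fair coins, whereas no bounded stationary sequence obeys a nontrivial $q$-deformed large deviation principle of the standard form. I also show that the $q$-exponential bounds conjectured by Ruiz and Tsallis in their Reply to Touchette fail in their own model.
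\end{abstract}

\maketitle

Ruiz and Tsallis \cite{rt} proposed in 2012 that the large deviations of strongly correlated random variables are governed by a $q$-exponential. Touchette \cite{touchette} objected, using a sum of independent Cauchy variables, that their plots reveal only a power law, which other deformed exponentials fit equally well. They answered \cite{reply} with the conjecture that the subdominant term singles out the $q$-exponential. Later numerical studies \cite{tta,tmt} suggested that the rate function is a Tsallis relative entropy and asked for a general theorem. The aim of this note is to replace examples by a classification: I give a necessary and sufficient condition for a function to be the rate function of some nonnegative stationary sequence, however strong its correlations. I then draw the consequences and disprove the conjecture of \cite{reply}.

Much is known about particular classes of processes. Power-law deviations have been computed for independent \cite{nagaev} and dependent \cite{mw} heavy-tailed variables, for renewal models \cite{zamparo,sb} and for L\'evy walks \cite{levy}, and bounded sharply for slowly mixing Markov chains \cite{dgm}. Deformed exponentials give bounds for independent variables \cite{ns}, and a rate function for a deformed binomial law with $q<1$ \cite{ss}. These works go from a model to its tail. I know of none that determines which tails are possible.

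Consider a stationary sequence $X_i\geq0$, and write $T_n=X_1+\dots+X_n$ and $S_n=T_n/n$. By a power-law deformation of index $\alpha>0$ I mean a continuous increasing function $L$ on $(0,1]$ such that $-L(1/t)$ is regularly varying with index $1/\alpha$ as $t\ra\infty$. The $q$-logarithm $\ln_q u=(u^{1-q}-1)/(1-q)$ has $\alpha=1/(q-1)$, and the $\kappa$-logarithm discussed in \cite{touchette} has $\alpha=1/\kappa$. Above a typical value $m>0$, the rate function is
\be
r(x)=\lim_{n\ra\infty}-\frac1n L\big(P(S_n>x)\big)\in(0,\infty].
\label{rate}
\ee
The inverse $a$ of $t\mapsto-L(1/t)$ is regularly varying with index $\alpha$ \cite{bgt}, so Eq.~(\ref{rate}) is equivalent to
\be
\lim_{n\ra\infty}a(n)P(S_n>x)=F(x),\qquad F=r^{-\alpha}.
\label{profile}
\ee
I take $F:(m,\infty)\ra[0,\infty)$ to be nonincreasing and right-continuous, and require Eq.~(\ref{profile}) at its continuity points.\footnote{If an $x$-dependent prefactor is put in front of the $q$-exponential, as in \cite{reply,tta,tmt}, it is absorbed in $F$. The classification then applies to $F$, which is all that the leading order determines.}

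The simplest example has independent $X_i$'s with mean $m$ and $P(X_i>u)\sim u^{-\alpha-1}$. In this case $F(x)$ is proportional to $(x-m)^{-\alpha-1}$ \cite{nagaev}, so that
\be
K(x)=x^\alpha\int_x^\infty F(u)\,du
\label{K}
\ee
is proportional to $(1-m/x)^{-\alpha}$, which is convex and decreasing. The main result is that these two properties are all that stationarity imposes:

\emph{Let $m>0$ and let $a$ be regularly varying with index $\alpha>0$. There is a nonnegative stationary sequence satisfying Eq.~(\ref{profile}) if and only if $K$ is finite, convex and nonincreasing on $(m,\infty)$. The sequence can then be chosen mixing and integer-valued, with mean $m$. It can be chosen binary if $m<1$ and $F=0$ on $[1,\infty)$.}

I begin with necessity, for which no ergodicity or moment assumption is made. By the ergodic theorem, $S_n$ converges almost surely to the conditional mean of $X_1$ given the invariant events. This limit is at most $m$, since $P(S_n>x)\ra0$ for $x>m$. Thus $X_1$ is integrable, the convergence holds in $L^1$, and
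\be
h_n(x)=E(S_n-x)_+\ra0,\qquad x>m.
\label{L1}
\ee

Let $H_n(y)=E(T_n-y)_+$ for $y>0$, with $H_0=0$. Any convex $\varphi$ satisfies
\[
\varphi(u+w+v)+\varphi(w)\geq\varphi(u+w)+\varphi(w+v)
\]
for $u,v\geq0$. Take $\varphi(w)=(w-y)_+$, $u=X_1$, $w=X_2+\dots+X_n$ and $v=X_{n+1}$. Stationarity gives
\be
H_{n+1}(y)+H_{n-1}(y)\geq2H_n(y).
\label{convex}
\ee
Inequalities of this type are familiar in the theory of stochastic orders \cite{shaked,kulik}. Here Eq.~(\ref{convex}) shows that $H_n(y)/n$ is nondecreasing in $n$. Choosing $y=knx$, we get
\be
h_n(kx)\leq h_{kn}(x),\qquad k=1,2,\dots
\label{dilate}
\ee

This inequality allows us to integrate Eq.~(\ref{profile}). Indeed, $h_n(x)\leq xP(S_n>x)+h_n(2x)$, and the last term is at most $h_{2n}(x)$. Iterating and using Eq.~(\ref{L1}), we find for $x>m$ and large $n$
\be
h_n(x)\leq x\sum_{j\geq0}P(S_{2^jn}>x)\leq\frac{C_x}{a(n)},
\ee
because $a(2n)\geq2^{\alpha/2}a(n)$ eventually. By Eq.~(\ref{dilate}), $\limsup_n a(n)h_n(kx)\leq C_xk^{-\alpha}$. Now write
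\[
h_n(x)=\int_x^{kx}P(S_n>u)\,du+h_n(kx),
\]
use bounded convergence in the integral, and let $k\ra\infty$. The result is
\be
a(n)h_n(x)\ra G(x)=\int_x^\infty F(u)\,du<\infty.
\label{G}
\ee
The convergence is locally uniform, since $h_n$ is monotone and $G$ is continuous.

Next, interpolate $H_n(y)$ linearly between integer values of $n$. For $0<t<1/m$, Eq.~(\ref{G}) and regular variation give
\be
\lim_{y\ra\infty}\frac{a(y)}{y}H_{ty}(y)=t^{1-\alpha}G(1/t)=tK(1/t).
\label{Phi}
\ee
Call this limit $\Phi(t)$ and set $\Phi(0)=0$. By Eq.~(\ref{convex}), $\Phi$ is convex on $[0,1/m)$. It follows that $\Phi(t)/t=K(1/t)$ is nondecreasing in $t$, so $K$ is nonincreasing. Moreover, $tK(1/t)$ is convex exactly when $K$ is. This proves necessity.

For sufficiency, suppose that $K$ has the stated properties. Then $\Phi(t)=tK(1/t)$ is convex and nonnegative with $\Phi(0+)=0$. Hence $\Phi(t)=\int(t-s)_+\,\sigma(ds)$ for a positive measure $\sigma$ on $[0,1/m)$ that is finite on compact sets. Equivalently, $G(x)=x^{-\alpha}\int(1-sx)_+\,\sigma(ds)$, and taking the right derivative yields
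\be
F(x)=x^{-\alpha}\int_{[0,1/x)}\Big[\frac\alpha x+(1-\alpha)s\Big]\sigma(ds).
\label{rep}
\ee
The continuity points of $F$ are those with $\sigma(\{1/x\})=0$. If $m<1$ and $F=0$ on $[1,\infty)$, then $\sigma$ is carried by $[1,1/m)$.

Kernels with two powers, as in Eq.~(\ref{rep}), are known to arise from a single long flight in L\'evy walks and renewal processes \cite{levy,sb}. I borrow this mechanism, but surround each flight with zeros, so that it produces exactly one term of Eq.~(\ref{rep}) and cannot combine with other flights.

Given an integer $V\geq1$ and a spacing $s\in[0,1/m)$, put $V$ particles at the sites $p_j=\lfloor js\rfloor$, $j=1,\dots,V$. Let $M=\lceil V/m\rceil$, and let $W(V,s)$ be the word formed by the occupation numbers of the sites $p_1-M,\dots,p_V+M$. Its length satisfies $\ell\leq3V/m+3$, and it is binary if $s\geq1$. Define the \emph{excess} of a word as its sum minus $m$ times its length. A prefix or suffix of $W(V,s)$ either contains no particle or is longer than $V/m$. Therefore all prefixes and suffixes, including the word itself, have nonpositive excess.

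Set $\rho(V)=\alpha(\alpha+1)/[V^2a(V)]$. Karamata's theorem \cite{bgt} gives
\be
\sum_{V\geq k}\rho(V)\sim\frac{\alpha}{k\,a(k)},\qquad
\sum_{V\geq k}V\rho(V)\sim\frac{\alpha+1}{a(k)}.
\label{karamata}
\ee
Give the words $W(V,s)$ the frequencies
\be
\lambda(V,ds)=\rho(V)\,\mathbf 1\{V\geq V_0(s)\}\,\sigma(ds).
\ee
To choose the cutoff $V_0$, let $b$ be the smallest integer larger than $m$. Divide $[0,1/m)$ into intervals accumulating only at $1/m$. Each has finite $\sigma$-measure and $\sum V\rho(V)<\infty$, so a nondecreasing step function $V_0$ can be found for which
\[
f=\int\ell\,d\lambda<1-\frac mb.
\]
Note that $\mu=\int V\,d\lambda\leq mf<m$. Add the one-letter words $b$ and $0$, with the positive frequencies $(m-\mu)/b$ and $1-f-(m-\mu)/b$, respectively. We now have countably many distinct words $W$, with frequencies $\lambda(W)$. Weighted by these frequencies, their lengths add up to $1$ and their sums add up to $m$.

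The sequence is obtained by concatenating independent words drawn with probability proportional to $\lambda(W)$. More precisely, consider the Markov chain on pairs $(W,j)$, $1\leq j\leq\ell(W)$, that reads the current word and draws a new one on reaching its end. It is irreducible and aperiodic, with invariant probability $\pi(W,j)=\lambda(W)$. Start it from $\pi$ and let $X_i$ be the letter read at time $i$. This sequence is stationary and mixing, has mean $m$, and is binary in the case stated above.

Fix a continuity point $x>m$ of $F$. Suppose first that the sites $1,\dots,n$ do not lie in a single word. They then consist of a suffix, some number $k\leq n$ of complete words, and a prefix, so that
\be
T_n-mn\leq2b+\xi_1+\dots+\xi_k,
\ee
where $\xi_i$ is the excess of the $i$th word after the one containing site $1$. The $\xi_i$'s are independent and identically distributed, have mean zero, and are bounded above by $b$. With $\eta=(x-m)/3$, there is thus $\tau>0$ such that $Ee^{\tau(\xi_i-\eta)}\leq1$, and
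\[
P(\xi_1+\dots+\xi_k>2\eta n)\leq e^{-\tau\eta n},\qquad k\leq n.
\]
For large $n$, this case contributes at most $(n+1)e^{-\tau\eta n}$ to $P(S_n>x)$, which is negligible.

The remaining contribution is exactly $\int N_n\,d\lambda$ for $n\geq2$. Here $N_n(V,s)$ is the number of windows of length $n$ inside $W(V,s)$ that contain at least $k=\lfloor nx\rfloor+1$ particles. We may count these windows on the whole line, leaving all other sites empty: a window that sticks out of the word meets it, if at all, in a prefix or suffix, and so contains at most $mn<k$ particles.

The window starting at site $i$ contains the particles $j,\dots,j+k-1$ if and only if
\be
p_{j+k-1}-n+1\leq i\leq p_j.
\label{intervals}
\ee
Hence $N_n=0$ for $V<k$, while for $V\geq k$ it is the size of the union of these intervals over $1\leq j\leq V-k+1$. In particular, $N_n\leq n+V/m$. Observe that $p_{j+k-1}-p_j$ differs from $(k-1)s$ by less than $1$. If $s>1/x$, all the intervals are therefore empty for large $n$. If $s<1/x$, their lengths tend to infinity uniformly in $j$ and $V$, while $p_{j+1}-p_j\leq s+1$. Their union is then an interval for large $n$, and
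\be
N_n=n+p_{V-k+1}-p_k=n+(V-2k)s+O(1).
\ee
Combining this with Eq.~(\ref{karamata}) and $k\sim nx$, we obtain for $s<1/x$
\be
a(n)\sum_{V\geq k}\rho(V)N_n\ra x^{-\alpha}\Big[\frac\alpha x-2\alpha s+(\alpha+1)s\Big],
\label{kernel}
\ee
which is the kernel of Eq.~(\ref{rep}).

To integrate over $s$, fix $s_1\in(1/x,1/m)$. For large $n$, $N_n$ vanishes for all $s\geq s_1$ and $k\geq V_0(s_1)$, so the cutoff plays no role. On $[0,s_1)$ the measure $\sigma$ is finite, and the left side of Eq.~(\ref{kernel}) is uniformly bounded because $N_n\leq n+V/m$. Since $\sigma(\{1/x\})=0$, bounded convergence gives Eq.~(\ref{profile}). This completes the proof.

The condition on $K$ involves the deformation only through $\alpha$. Thus the $q$-logarithm, the $\kappa$-logarithm and all other deformations of the same index have exactly the same set of rate functions. What Touchette observed for one example holds for the whole class.

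For binary variables the condition is easy to test. We have $K=0$ on $[1,\infty)$ and $K\geq0$, so only convexity on $(m,1)$ needs to be checked. If $F$ is locally Lipschitz there, this means that
\be
\alpha(\alpha-1)G-2\alpha xF-x^2F'\geq0
\label{ode}
\ee
almost everywhere, the left side being $x^{2-\alpha}K''$. Suppose that $1/2\leq m<1$ and that
\be
-F'(x)\geq\frac{\alpha F(x)}{x-m}.
\label{star}
\ee
Since $x^2\geq2x-1\geq2(x-m)$, we have $-x^2F'\geq2\alpha F$. Also $G\leq(1-x)F$. The left side of Eq.~(\ref{ode}) is then at least $\alpha(1-x)F\geq0$, so $F$ occurs.

Now Eq.~(\ref{star}) holds whenever $r$ is convex on $[m,1)$, zero at $m$ and positive beyond. \emph{Every such function is therefore, for every $q>1$, the rate function of a mixing binary sequence with mean $m\geq1/2$.} For fair coins this includes the ordinary relative entropy and the Tsallis relative entropy of any positive index, related to $q$ or not.

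For $m<1/2$ the condition excludes natural candidates. If $r$ is continuously differentiable and finite up to $x=1$, letting $x\ra1$ in Eq.~(\ref{ode}) gives $r'(1)\geq2r(1)$. This fails for $r(x)=x-m$, so the threshold $1/2$ above is sharp. For the Tsallis relative entropy
\be
I_q(x)=\frac{x^qm^{1-q}+(1-x)^q(1-m)^{1-q}-1}{q-1},
\ee
it reads $m^{q-1}\geq1-q/2$. Thus, for $q=3/2$ and $m<1/16$, no stationary binary sequence has a rate function proportional to $I_q$.

So far only tails have been considered. A large deviation principle (LDP) in the standard sense would assert that
\begin{align}
\limsup_{n}\tfrac1nL\big(P(S_n\in C)\big)&\leq-\inf_CI,\nonumber\\
\liminf_{n}\tfrac1nL\big(P(S_n\in O)\big)&\geq-\inf_OI,
\label{ldp}
\end{align}
for closed sets $C$ and open sets $O$, where $I\geq0$ has compact level sets and vanishes only at $m$. \emph{For a nonnegative stationary sequence, this forces $I=\infty$ on $(m,\infty)$.}

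To see why, put $J=I^{-\alpha}$. Then Eq.~(\ref{ldp}) bounds $a(n)P(S_n\in\cdot)$ asymptotically by suprema of $J$, although probabilities add over disjoint sets. (The role of maxima in LDPs is studied in general in \cite{kz}.) For $x>m$, $J$ attains a finite maximum on $[x,\infty)$, say at $c$. If $c'\geq x$ is another point, disjoint neighborhoods of $c$ and $c'$ give
\[
J(c)+J(c')\leq\sup_{[x-\epsilon,\infty)}J
\]
for small $\epsilon>0$. By upper semicontinuity, the right side tends to $J(c)$ as $\epsilon\ra0$, so $J(c')=0$. Hence $J$ is positive at no more than one point $c>m$. If there were such a point, Eq.~(\ref{profile}) would hold with $F(x)=J(c)\mathbf 1\{x<c\}$, giving $K(x)=J(c)x^\alpha(c-x)_+$. This function is strictly concave just below $c$, which contradicts the main result. For a bounded sequence the argument applies to both tails after a shift or a reflection, and $I$ is infinite everywhere except at $m$.

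I turn finally to the model of Ruiz and Tsallis, which specifies a separate law for each $n$ and must be treated directly. For $1<Q<3$, $0<\gamma<1$ and $\delta>0$, it gives $T_n=j\in\{0,\dots,n\}$ a probability proportional to $g(j/n-1/2)$, where
\begin{gather}
g(u)=(\varepsilon^2+u^2)^{-(\nu+1)/2},\qquad\nu=\frac{3-Q}{Q-1},\nonumber\\
\varepsilon=\varepsilon_0(n+1)^{-\gamma},\qquad\varepsilon_0=\frac{1}{\delta\sqrt{Q-1}}.
\end{gather}
Its index is $\alpha=1/(q-1)=\gamma\nu$. The conjecture, Eq.~(6) of \cite{reply}, is that for $0<x<1/2$ the probability $P(S_n<x)$ lies between two $q$-exponentials with a common leading term $B(x)n^{-\alpha}$. Expanding them shows that
\be
D_n=n\Big[1-\frac{n^\alpha P(S_n<x)}{B(x)}\Big]
\ee
would eventually stay between two positive constants.

Let $Z=\int_{\mathbb R}(1+v^2)^{-(\nu+1)/2}dv$. All derivatives of this integrand are integrable and $n\varepsilon$ grows as $n^{1-\gamma}$. By the Euler--Maclaurin formula, $n^{-1}\sum_{j\in\mathbb Z}g(j/n-1/2)$ therefore equals $Z\varepsilon^{-\nu}$, with a relative error smaller than any power of $1/n$. Removing the terms with $j<0$ or $j>n$ subtracts $2^{\nu+1}/\nu+o(1)$. This gives the normalization.

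For the tail, put $z=1/2-x$, $\theta_n=\lceil nx\rceil-nx$ and $A_\nu=\int_z^{1/2}u^{-\nu-1}du$. The same formula gives
\begin{multline}
\frac1n\sum_{0\leq j<nx}g\Big(\frac jn-\frac12\Big)=A_\nu-\frac{\nu+1}{2}A_{\nu+2}\,\varepsilon^2\\
+\frac{2^\nu+(\theta_n-\frac12)z^{-\nu-1}}{n}+o(\varepsilon^2+n^{-1}).
\end{multline}
Dividing by the normalization, we find $B=\varepsilon_0^\nu A_\nu/Z$ and
\begin{multline}
\frac{n^\alpha P(S_n<x)}{B(x)}=1+c_1\varepsilon^\nu-c_2\varepsilon^2+\frac{c_3(n)}{n}\\
+o(\varepsilon^\nu+\varepsilon^2+n^{-1}),
\label{expansion}
\end{multline}
where
\begin{gather*}
c_1=\frac{2^{\nu+1}}{\nu Z},\qquad c_2=\frac{(\nu+1)A_{\nu+2}}{2A_\nu},\\
c_3(n)=\frac{2^\nu+(\theta_n-\frac12)z^{-\nu-1}}{A_\nu}-\alpha.
\end{gather*}

The terms $\varepsilon^\nu$ and $\varepsilon^2$ have orders $n^{-\alpha}$ and $n^{-2\gamma}$. They never cancel, since for $\nu=2$ we have $c_1=2$ and $c_2>6$. \emph{If $\gamma<1/2$ or $q>2$, then $|D_n|\ra\infty$, and the conjecture fails for every $x\in(0,1/2)$.}

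For the remaining parameters both terms are $O(1/n)$. As $x\ra0$, the coefficient $c_2$ stays bounded while $A_\nu\ra0$. Moreover, for each $x$ we have $\theta_n\geq1/2$ infinitely often, because $\theta_n$ moves around the circle in steps of size $x<1/2$. Along these $n$, $c_3(n)\geq2^\nu/A_\nu-\alpha$. Consequently $\liminf D_n<0$ for all sufficiently small $x$. The conjectured bounds thus fail on an interval of $x$ for every choice of $(Q,\gamma,\delta)$.

The leading term of this model is not a signature of its $Q$-Gaussian limit law either. By symmetry, its upper tail has $F\propto(x-\frac12)^{-\nu}-2^\nu$, which satisfies Eq.~(\ref{star}) with $m=1/2$ because $\nu>\alpha$. A mixing sequence of fair coins therefore has the same $q$ and the same rate function. If $q<2$, then $\sum V^2\rho(V)<\infty$, and $V_0$ can be chosen so that the word lengths and excesses have finite variance. The central limit theorem for regenerative processes \cite{asmussen} then gives this sequence an ordinary Gaussian limit law.

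The classification proved here concerns one tail at a time. I have not determined which pairs of upper and lower tails can occur together, nor treated sequences that are unbounded in both directions. For nonnegative stationary sequences, however, the question raised in \cite{rt,touchette} has a complete answer at leading order. Power-law upper tails are constrained by the shape of $K$ and by nothing else. This constraint does not single out the $q$-exponential or an entropy, and it rules out a deformed LDP of the standard form.

\end{document}
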